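\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\tens}{\otimes}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
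\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Higher Comparison Maps with Coefficients]{Higher Comparison Maps with
Coefficients for Schur-finite Tensor Triangulated Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Sanders's higher comparison maps by allowing $\tens$-balanced maps to
have coefficients in a base category. For a functor of Schur-finite rigid tensor
triangulated categories whose image generates the target, we prove that
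iterating the new maps produces every closed subset of every fiber of positive
residue characteristic of the induced map of spectra. The categories are assumed
to have symmetric monoidal models, but they need not be generated by the unit or
by invertible objects, and no residue fields or noetherian hypotheses are
required. We show by example that the statement is false in characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The spectrum $\Spc(\L)$ of a tensor triangulated category \cite{Bal05} encodes
its thick $\tens$-ideals, and a basic way to study it is to map it to the
spectrum of a ring. Balmer \cite{Bal10} did this with the endomorphism ring of
the unit. Sanders \cite{San13} attached a comparison map
$\rho_\cZ:\cZ\to\Spec(R_\cZ)$, together with a graded version, to every closed
subset $\cZ\subset\Spc(\L)$. His ring $R_\cZ$ is built from the
\emph{$\tens$-balanced} endomorphisms, those $f:X\to X$ with
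$f\tens X=X\tens f$, of objects whose support contains $\cZ$. He proposed to
compute the spectrum by pulling back closed subsets along these maps again and
again. He also pointed out that the process stalls if it reaches a closed set
with several points whose ring has only one prime, and he left open which
hypotheses rule this out.

The process does stall in simple rigid examples. On the projective line it
stalls at once, because the category is generated by line bundles and has no
non-constant functions. This suggests that the generators should enter the
construction. Suppose then that $\K\to\L$ is a functor whose image generates
$\L$ as a thick subcategory. We regard $\Spc(\K)$ as known and ask for the
fibers of $\Spc(\L)\to\Spc(\K)$. For a closed subset $\cZ$ of a fiber, we
assemble $\tens$-balanced maps
\[
  f:X\longrightarrow X\tens V,\qquad V\in\K,\quad \supp(X)\supset\cZ,
\]
into a commutative ring $\R_\cZ$ indexed by the objects $V$, and we construct a
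spectral map $\cZ\to\Spec(\R_\cZ)$ (Theorem~\ref{thm:construction}). Sanders's
graded maps correspond to taking $V$ to be a suspension of the unit.

Our main result is that with these maps the process never stalls. \emph{Assume
that $\K$ is Schur-finite and that the fiber lies over a prime of residue
characteristic $p>0$. Then for any closed subsets $\cW\subsetneq\cZ$ of the
fiber there is an element of $\R_\cZ$ which vanishes on $\cW$ but not on $\cZ$}
(Theorem~\ref{thm:main}). Consequently the iteration converges to any prescribed
closed subset of the fiber, and it does so in finitely many steps when the
complement is quasi-compact (Corollary~\ref{cor:iteration}).

Schur-finiteness is a growth condition on tensor powers. It holds for categories
generated by invertible objects, for $G$-spectra with $G$ finite, for derived
categories of symmetric tensor categories of moderate growth, and for modules
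over any commutative algebra in one of these. The hypothesis on the
characteristic allows every positive chromatic height, including $\infty$, and
it cannot be dropped (Example~\ref{ex:zero}). We do not know whether
Schur-finiteness can be dropped. Sometimes the coefficients can be removed
afterwards. For instance, Sanders's original maps determine the spectrum of
every commutative algebra over the Verlinde category $\Ver_p$
(Example~\ref{ex:verlinde}).

The proof treats the spectrum of the free commutative algebra on an object of
$\K$ as a vector space. This space is usually infinite-dimensional, but a ghost
argument shows that the support of a compact graded module has finite
codimension. A complementary subspace then gives a finite map, as in Noether
normalization, and the coordinates on the subspace become endomorphisms of a
compact object. These are the balanced maps that we need. We never compute the
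homotopy of a free algebra.

The prototype for such results is the periodicity theorem of Hopkins and Smith
\cite{HS98}. We borrow from it Smith's use of idempotents of symmetric groups
and the method of moving self-maps by $p$-th powers. Periodicity theorems for
other specific categories are due to Mathew \cite{Mat15} and to Burklund,
Hausmann, Levy and Meier \cite{BHLM26}. The latter organize self-maps using
Burklund's multiplicative structures \cite{Bur22}, as we do, and they use a
descent theorem announced by Burklund which is close in spirit to
Proposition~\ref{prop:descent}. Comparison maps twisted by invertible objects
were introduced in \cite{Bal10,DS14}. Proposition~\ref{prop:enc} is Balmer's
exact-nilpotence condition \cite[Theorem~A.1]{Bal20}. For Schur-finite
categories it is due to Hyslop \cite{Hys26} rationally and is treated integrally
in \cite{ISF26}; we include a short proof for completeness. Our existentially
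closed categories are a local variant of the Nullstellensatzian objects of
\cite{BSY22,BHR26}.

\section{Schur-finite categories}

In this paper a tensor triangulated category is the homotopy category of a
small, idempotent-complete, stably symmetric monoidal $\infty$-category in which
every object $x$ has a dual $Dx$. Functors between them are exact and symmetric
monoidal on the level of $\infty$-categories. We fix a prime $p$, and all
categories are $\Zp$-linear until Example~\ref{ex:zero}. We write $\L_\P$ for
the local category at $\P\in\Spc(\L)$. Arguments ``by compactness'' refer to the
constructible topology of the spectrum.

If $\Pi$ is a finitely generated projective right module over the group ring
$\Zp S_n$ of the symmetric group, we put $\Pi(x):=\Pi\tens_{S_n}x^{\tens n}$.
This is a natural summand of a finite sum of copies of $x^{\tens n}$.

\begin{lemma}\label{lem:schur}
The following conditions on an object $x$ are equivalent, and the objects
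satisfying them form a thick subcategory.
\begin{enumerate}
\item For some $d$, an element of $\Zp S_d$ not divisible by $p$ acts as zero on
$x^{\tens d}$.
\item The number of generators of the image $I_n(x)$ of $\Zp S_n$ in
$\End(x^{\tens n})$, as a $\Zp$-module, grows at most exponentially.
\item $\Pi(x)=0$ for some $n$ and some non-zero projective $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1)$\Rightarrow$(2) we use the argument of \cite{Lat72}. We may assume that
the order-reversing permutation has a unit coefficient in the relation. The
relation then expresses any permutation having a decreasing subsequence of
length $d$ through lexicographically smaller ones. The remaining permutations
are unions of $d-1$ increasing subsequences, so there are at most $d^{2n}$ of
them.

Assume (2). The partition $((p-1)r,\dots,2(p-1),p-1)$ of $n=(p-1)r(r+1)/2$ is a
$p$-core with hook lengths at most $pr$. Its block of $\Zp S_n$ is therefore a
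matrix algebra over $\Zp$ of size at least $n!/(pr)^n$. This grows faster than
exponentially, so the block acts as zero for large $r$, and we take it for
$\Pi$. If (3) holds, then the entries of an idempotent matrix defining $\Pi$ act
as zero, and they are not all divisible by $p$.

Condition (2) passes to suspensions and summands. It passes to direct sums
because $I_n(x\oplus z)$ is a subquotient of
$\bigoplus_jM_{\binom nj}(I_j(x)\tens I_{n-j}(z))$. Finally, if $y$ is an
extension of $z$ by $x$, then $y^{\tens n}$ has a finite equivariant filtration
with associated graded $(x\oplus z)^{\tens n}$. Thus $\Pi(x\oplus z)=0$ implies
$\Pi(y)=0$.
\end{proof}

\begin{definition}
A category is \emph{Schur-finite} if all its objects satisfy these conditions.
\end{definition}

\begin{example}
It suffices to test generators. A $3$-cycle acts trivially on the cube of an
invertible object. For a finite group $G$, the alternating sum over $S_d$ kills
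$(G/H_+)^{\tens d}$ when $d>|G/H|$. In a symmetric tensor category of moderate
growth, the large blocks used above must act as zero for reasons of length.
\end{example}

Given $x$ in a non-zero Schur-finite category, choose $\Pi\neq0$ with $\Pi(x)=0$
and $n$ minimal, and put $t:=\Pi\tens_{S_{n-1}}x^{\tens(n-1)}$. Then $t\neq0$ by
minimality. We call $(\Pi,t)$ a \emph{Smith datum} for $x$. The next lemma uses
only the equation $\Pi(x)=0$ and the homotopy category. It can therefore be
applied after any base change, including base change to modules over an
$\mathbb E_4$-algebra, whose homotopy category is symmetric monoidal.

\begin{lemma}\label{lem:smith}
Let $u:\unit\to x$ be a morphism with cone $y$, and let $c$ be any object.
\begin{enumerate}
\item $\Pi(x\oplus c)$ has $t\tens c$ as a summand, and it is a summand of
$b\tens c$ for some $b$.
\item $u^{\tens n}\tens\Pi(y)=0$.
\item If $H$ is a homological functor with $H(m\tens u)=0$ for all objects $m$,
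then $H(\Si t)$ is a subquotient of $H(\Pi(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), expand the tensor power. Let
$\unit\xrightarrow{u}x\xrightarrow{j}y\xrightarrow{\partial}\Si\unit$ be exact.
Since $u\tens\partial=0$, the map $u\tens y$ factors through $x\tens j$. Hence
$u^{\tens n}\tens y^{\tens n}$ factors through $x^{\tens n}\tens j^{\tens n}$,
and $u^{\tens n}\tens\Pi(y)$ factors through $x^{\tens n}\tens\Pi(x)=0$.

In (3) the sequences $0\to H(m\tens x)\to H(m\tens y)\to H(\Si m)\to0$ are
exact. Let $F\subset H(y^{\tens n})$ be the sum of the $n$ subobjects obtained
by replacing all but one factor $y$ by $x$. The map $\partial$ in the $i$-th
factor kills all of these except the $i$-th, on which its kernel is
$H(x^{\tens n})$. So $F/H(x^{\tens n})$ is induced from the $S_{n-1}$-module
$H(\Si x^{\tens(n-1)})$. Now apply the exact functor $\Pi\tens_{S_n}-$.
\end{proof}

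\begin{definition}
A morphism $u$ of $\L$ \emph{vanishes at} $\P$ if $u^{\tens k}\tens a=0$ in
$\L_\P$ for some $k\geq1$ and some $a\notin\P$. The set of such $\P$ is open in
the constructible topology.
\end{definition}

\begin{proposition}\label{prop:enc}
Let $\L$ be Schur-finite and let $\xi:w\to\unit$ be the fiber of $u:\unit\to x$.
At every prime, $u$ or $\xi$ vanishes.
\end{proposition}
\begin{proof}
We may assume that $\L$ is local and that the prime is $(0)$. Choose a Smith
datum for $x$. If $\Pi(\cone u)\neq0$, then $u$ vanishes by
Lemma~\ref{lem:smith}(2). Otherwise apply Lemma~\ref{lem:smith}(3) to
$H(m)=\colim_k\Hom(w^{\tens k}\tens\Si t,m)$, the colimit being taken along
$\xi$. This functor kills $m\tens u$ because $u\xi=0$. We get $H(\Si t)=0$, so
$\xi^{\tens k}\tens t=0$ for some $k$.
\end{proof}

\section{Algebras and their spectra}

An \emph{algebra} over $\L$ is an $\mathbb E_\infty$-algebra $A$ in $\Ind(\L)$.
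We write $\L_A$ for its category of compact modules and $\Spc(A)$ for the
spectrum of $\L_A$. By the Barr--Beck theorem, the functors $\L\to\L_A$ are
exactly the functors whose image generates the target as a thick subcategory.
If $\L$ is Schur-finite, then so is $\L_A$ by Lemma~\ref{lem:schur}. The same
goes for compact graded modules over a $\mathbb Z$-graded algebra.

\begin{proposition}\label{prop:amalgam}
Let $A$ and $A'$ be algebras over a Schur-finite category $\L$.
\begin{enumerate}
\item A morphism of $\L$ vanishes at a prime of $A$ if and only if it vanishes
at the image of that prime in $\Spc(\L)$.
\item The map $\Spc(A\tens A')\to\Spc(A)\times_{\Spc(\L)}\Spc(A')$ is
surjective.
\item If $Y\in\L_A$ is compact in $\Ind(\L)$, then its support in $\Spc(\L)$ is
the image of its support in $\Spc(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) and (2) we localize, so that all the primes in question are $(0)$. For
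$0\neq b\in\L_A$, the ring $E=b\tens_ADb$ satisfies $E\tens a\neq0$ for all
$0\neq a\in\L$. If a morphism $u:\unit\to x$ of $\L$ has $u\tens E=0$, then its
fiber $\xi$ becomes a split epimorphism after tensoring with $E$. So $\xi$ does
not vanish, and $u$ vanishes by Proposition~\ref{prop:enc}. By duality this
gives the non-trivial half of (1).

Define $E'$ likewise from $0\neq b'\in\L_{A'}$. If $b\tens b'=0$, then
$E\tens E'=0$, so the unit of $E'$ factors through a morphism $u:\unit\to x$ of
$\L$ with $u\tens E=0$. Then $u$ vanishes, which forces $E'\tens a=0$ for some
$a\neq0$. This is absurd. Hence the objects $b\tens b'$ form a multiplicative
family of non-zero objects, and a prime avoiding them proves (2).

In (3), $Y$ is non-zero in $\L_\P$ if and only if $Y\tens a$ is non-zero there
for all $a\notin\P$. This holds if and only if some prime of $A_\P$ avoids $Y$
and all these $a$.
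\end{proof}

We refer to part (2) as \emph{amalgamation}. We write $A[\la]$ or
$A[\la_1,\dots,\la_r]$ for the monoid algebra of $\mathbb N^r$, graded so that
the variables have weight one. An $A[\la]$-module is \emph{induced} if it has
the form $x[\la]$ with $x\in\L_A$. The next lemma is a ghost argument of the
kind used in \cite{ABIM10}.

\begin{lemma}\label{lem:ghost}
Let $N\neq0$ be a summand of an $m$-fold extension of induced
$A[\la_1,\dots,\la_r]$-modules. If every $\la_j$ acts nilpotently on $N$, then
$r<m^2$.
\end{lemma}
\begin{proof}
The fiber $F_j\to A[\la_j]$ of $A[\la_j]\to A[\la_j^{\pm1}]$ is null as a map of
$A$-modules. So $F_1\tens_A\dots\tens_AF_r\to A[\la]$ is a composite of $r$
maps, each of which kills all maps out of induced modules. The evaluation
$N\tens DN\to A[\la]$ lifts through this composite, because the $\la_j$ are
nilpotent on its source. That source is a summand of an $m^2$-fold extension of
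induced modules. If $r\geq m^2$, the evaluation is therefore null, and $N=0$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $N$ be a compact graded $A[\mu,\la_1,\dots,\la_r]$-module such that every
$\la_j$ acts nilpotently on $N/\mu$. Then the $A[\la]$-module $Y=N/(\mu-1)$ is
compact over $A$. If $Y=0$, then all the variables act nilpotently on $N$.
\end{lemma}
\begin{proof}
Each weight $N_k$ is compact over $A$. The module $N/\mu$ is a summand of a
Koszul object on powers of the $\la_j$, so it has only finitely many non-zero
weights. Hence $\mu:N_k\to N_{k+1}$ is invertible for large $k$, and
$Y=\colim N_k$ is compact. If $Y=0$, then $N$ itself has only finitely many
non-zero weights.
\end{proof}

\begin{notation}\label{not:standing}
From now on \emph{$\K$ is a local Schur-finite category in which $p$ is not
invertible}, and algebras are algebras over $\K$. We write $\Spc_0(A)$ for the
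fiber of $\Spc(A)$ over the closed point of $\Spc(\K)$. It is the intersection
of the supports of the non-zero objects of $\K$. Every fiber considered in the
introduction takes this form after localizing the base. An algebra $T$ is
\emph{local} if $(0)$ is a prime belonging to $\Spc_0(T)$. We put
$\A^r:=\Spc_0(\unit[\la_1,\dots,\la_r])$. For $\cZ\subset\Spc_0(A)$ and
$\cZ'\subset\Spc_0(A')$, the symbol $\cZ\times\cZ'$ denotes the set of primes of
$A\tens A'$ lying over both. It maps onto the cartesian product by amalgamation.
\end{notation}

\section{Comparison maps with coefficients}

Burklund \cite[Theorem~1.5]{Bur22} proves that if the cone of $v:I\to\unit$ has
a right unital multiplication, then the cone of $v^{\tens(n+1)}$ is an
$\mathbb E_n$-algebra. Applying this to the fiber of $\unit\to X\tens DX$, we
see that every $X\in\K_A$ has the same support as some $\mathbb E_4$-algebra in
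$\K_A$.

\begin{definition}
Let $\cZ\subset\Spc_0(A)$ be closed, and let $\Phi_\cZ$ be the collection of
$\mathbb E_4$-algebras $B$ in $\K_A$ with $\supp(B)\supset\cZ$. For $V\in\K$, a
morphism $\gamma:\unit\to B\tens V$ is \emph{balanced} if its two images
$\unit\to B\tens B\tens V$ agree. Let $\R_\cZ(V)$ be the set of such pairs
$(B,\gamma)$, modulo identifying $\gamma$ with its images for $B\tens B'$ and
$B'\tens B$, where $B'\in\Phi_\cZ$.
\end{definition}

Multiplication by $\gamma$ is a map $f:B\to B\tens V$ with $f\tens B=B\tens f$,
and every such $f$ arises in this way. Any two elements can be represented on a
common $B$, where they can be added and multiplied. Thus $\R_\cZ$ is an additive
functor on $\K$ with commutative and associative products
$\R_\cZ(V)\tens\R_\cZ(V')\to\R_\cZ(V\tens V')$.

An \emph{ideal} of $\R_\cZ$ is an additive subfunctor closed under
multiplication by arbitrary elements. A proper ideal is \emph{prime} if it
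contains a factor of every product that it contains. The primes form a space
$\Spec(\R_\cZ)$, whose closed sets are the sets of primes containing a given
ideal.

\begin{theorem}\label{thm:construction}
The formula $\rho_\cZ(\P):=\{\gamma\mid\gamma\text{ vanishes at }\P\}$ defines a
continuous map
\[ \rho_\cZ:\cZ\to\Spec(\R_\cZ). \]
It is spectral, in the sense that the zero locus of each $\gamma$ is closed with
quasi-compact complement.
\end{theorem}
\begin{proof}
Vanishing at a point of $\cZ$ does not depend on the representative, and
$\rho_\cZ(\P)$ is a proper ideal by the binomial theorem. To see that it is
prime, let $u:\unit\to x$ and $u':\unit\to x'$ be such that $u\tens u'$ vanishes
at $\P$ and $u'$ does not. After taking powers and tensoring $u'$ with a
coevaluation, we have $u\tens u'=0$ in the local category. Then $u$ factors
through $x\tens\xi'$, where $\xi'$ is the fiber of $u'$. As $\xi'$ vanishes by
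Proposition~\ref{prop:enc}, so does $u$.

Choose a Smith datum $(\Pi,t)$ for $V$ in $\K$. For a balanced
$\delta:\unit\to B\tens V$ over any algebra, let $Y(\delta)$ be
$\Pi(\cone(B\to B\tens V))$, formed in $B$-modules. By Lemma~\ref{lem:smith}(2)
and balancedness, $\delta$ vanishes on $\supp Y(\delta)$. Conversely, suppose
that $\delta\tens a=0$ locally at $\P\in\cZ$, with $a\notin\P$. Then
$\P\in\supp Y(\delta)$, by Lemma~\ref{lem:smith}(3) for the functor
$\Hom(\Si t\tens a,-\tens a)$ computed in the local category. Applying these
remarks to the powers of $\gamma\in\R_\cZ(V)$, we see that its zero locus $\D$
is closed under specialization. As $\D$ is open in the constructible topology,
it remains to show that it is closed in that topology.

Consider local algebras $T$ with maps $\omega_1,\dots,\omega_r:A\to T$, each
sending the closed point into $\D$, such that all $\la_j$ act nilpotently on
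$Y(\sum\la_j\omega_j\gamma)\tens b$ for some $0\neq b\in\K_T$. This module is
non-zero, as one sees by setting $\la=0$ and using Lemma~\ref{lem:smith}(1). It
is a summand of a $2^n$-fold extension of induced modules, so $r<4^n$ by
Lemma~\ref{lem:ghost}. Choose such data with $r\geq0$ maximal.
Lemma~\ref{lem:finite} applies to the graded module
\[ N=Y\bigl(\mu\gamma+\textstyle\sum\la_j\omega_j\gamma\bigr)\tens b \]
and yields a compact $A\tens T$-module $Y$.

Let $\P'$ be a prime of $A\tens T$ over a point $\P\in\cZ$ and over the closed
point of $T$. If $\P'\in\supp(Y)$, then $\gamma+\sum\la_j\omega_j\gamma$
vanishes at some prime above $\P'$. So do the $\omega_j\gamma$, hence so does
$\gamma$, and $\P\in\D$ by Proposition~\ref{prop:amalgam}(1). If
$\P'\notin\supp(Y)$, then all $r+1$ variables act nilpotently on $N$ over the
local algebra $(A\tens T)_{\P'}$, and $\P\notin\D$ by maximality of $r$. By
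amalgamation, $\D$ is thus the image of a closed subset of $\Spc(A\tens T)$.
\end{proof}

\begin{remark}
These maps are natural in the pair $(A,\cZ)$ by
Proposition~\ref{prop:amalgam}(1). A balanced endomorphism $f$ vanishes at $\P$
exactly when $\cone(f)\notin\P$, because $f^{\tens2}\tens\cone(f)=0$
\cite[Section~3]{San13}. So restricting to $V=\Si^i\unit$ recovers Sanders's
graded map for the multiplicative set $\Phi_\cZ$.
\end{remark}

\section{Functions}

The existence theorem will be proved with ordinary balanced endomorphisms, after
enlarging the base. We use repeatedly that, in a ring where $p$ is nilpotent,
commuting elements with nilpotent difference have equal $q$-th powers for some
power $q$ of $p$. In particular, if $p$ is nilpotent on $X$ and
$f\tens X-X\tens f$ is nilpotent, then some $f^q$ is balanced. The following
argument is that of \cite[Section~3]{HS98}.

\begin{lemma}\label{lem:transfer}
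Let $f$ be a balanced endomorphism of an object $X$ on which $p$ is nilpotent.
If $\supp(Y)\subset\supp(X)$, then $Y$ has a balanced endomorphism $g$ with
$X\tens g=f^q\tens Y$ for some power $q$ of $p$.
\end{lemma}
\begin{proof}
An endomorphism of an object of the ideal $\langle X\rangle$ is nilpotent if it
is killed by $X\tens-$, since its telescope is then zero. So any $g$ with
$X\tens g=f^q\tens Y$ has a balanced $p$-power.

The objects of $\langle X\rangle$ admitting such a $g$ include $X$, and they are
closed under summands and under tensoring with any object. Let $u:Y\to Y'$ be a
map between two of them, with endomorphisms $g,g'$ for the same $q$. The
commuting endomorphisms $Dg\tens Y'$ and $DY\tens g'$ agree after tensoring with
$X$. After passing to $p$-powers they agree, so that $g'u=ug$. Complete $g,g'$
to a morphism of triangles by $g''$. Then $X\tens g''$ and $f^q\tens\cone(u)$
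commute, and their difference has square zero. Hence $\cone(u)$ also admits an
endomorphism as required.
\end{proof}

For a closed $\cZ\subset\Spc_0(A)$, the element $p$ is nilpotent in Sanders's
ungraded ring $R_\cZ$. Let $\O(\cZ)$ be the colimit of $R_\cZ/p$ along
Frobenius, and call its elements \emph{functions}. By Lemma~\ref{lem:transfer},
a given function has a $p$-power represented on any object whose support
contains $\cZ$ and is small enough.

A \emph{piece} is the intersection of a closed subset of $\Spc_0(A)$ with a
family of quasi-compact open sets. It is closed in the spectrum of a
localization of $A$, so it too has a ring of functions. The choice of
localization is immaterial, because localizing to an open set does not affect
objects supported inside it. We use three facts.
\begin{enumerate}
\item[(F1)] A function is zero if and only if it vanishes everywhere, and it is
a unit if and only if it vanishes nowhere \cite[Section~6]{San13}.
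\item[(F2)] The piece on which no element of a multiplicative set
$S\subset\O(\cZ)$ vanishes has ring $S^{-1}\O(\cZ)$. This is the localization
theorem of \cite[Section~7]{San13}, combined with Lemma~\ref{lem:transfer}.
\item[(F3)] A function on a directed intersection of pieces extends to one of
them, by compactness.
\end{enumerate}

\begin{definition}
A piece is \emph{terminal} if its ring of functions is a field. A subset $\D$ of
a piece $\cZ\subset\Spc_0(A)$ is \emph{saturated} if, for every $A$-algebra $A'$
and every terminal piece of $\Spc_0(A')$ mapping into $\cZ$, the image is either
contained in $\D$ or disjoint from it. The \emph{class} of $\P\in\cZ$ is the
intersection of all saturated pieces that contain $\P$ and are constructible in
$\cZ$.
\end{definition}

Preimages of saturated sets are saturated. A function on a saturated
constructible piece splits it into two such pieces, the zero locus and its
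complement. Hence classes are terminal, by (F1) and (F3). By definition, the
class of $\P$ contains the image of any terminal piece whose image contains
$\P$.

\begin{proposition}\label{prop:line}
Let $\cZ$ be a piece.
\begin{enumerate}
\item Every function on $\cZ\times\A^r$ has a $p$-power which is a polynomial in
the $\la_j$ with coefficients in $\O(\cZ)$.
\item If $\cZ$ is terminal, then every class of $\cZ\times\A^r$ maps onto $\cZ$.
\end{enumerate}
\end{proposition}
\begin{proof}
A $p$-power of the function is represented on an induced module $X[\la]$. An
endomorphism of $X[\la]$ is a polynomial over $\End(X)$, and it is balanced
exactly when its coefficients are. This proves (1).

For (2) we may assume by induction that $r=1$. We must put a given point $\P'$
in a terminal piece which maps onto $\cZ$. Suppose first that no monic
polynomial over the field $\O(\cZ)$ vanishes at $\P'$. The piece where none
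vanishes is terminal by (1) and (F2). It maps onto $\cZ$ by compactness, because
a monic polynomial is never nilpotent on a non-zero induced module.

Otherwise $\P'$ lies in the zero locus $\cZ'$ of an irreducible monic
polynomial. Represent a $p$-power of it by a monic polynomial $F$ of degree $d$
on $X[\la]$, and let $Y=\cone(F)$. As an $A$-module $Y=X^{\oplus d}$, so $\cZ'$
maps onto $\cZ$ by Proposition~\ref{prop:amalgam}(3). After shrinking
$\supp(X)$, a $p$-power of any function on $\cZ'$ is represented by a balanced
$g:Y\to Y$. Write the composite $X\to Y\xrightarrow{g}Y$ as
$\sum_{i<d}g_i\la^i$.

Since $F$ is balanced, its action on $Y\tens X$ through the second factor is
null over $A$. So $Y\tens X\to Y\tens_{A[\la]}Y$ is a split monomorphism over
$A$, and it follows that the $g_i$ are balanced. The endomorphism
$X\tens g-\sum g_i\la^i\tens Y$ kills the map $X\tens X[\la]\to X\tens Y$. At a
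point where this endomorphism is invertible, $X\tens F$ is thus a split
epimorphism, which is impossible on $\cZ'$. By (F1), $g=\sum g_i\la^i$ as
functions on $\cZ'$. Hence $\O(\cZ')$ is a field.
\end{proof}

\section{Affine spaces}

\begin{definition}
A \emph{rational point} of an algebra $A$ is an algebra map $A\to\unit$. It
\emph{lies in} a subset of $\Spc_0(A)$ if the kernel of $\K_A\to\K$ does. We
call $\K$ \emph{existentially closed} if, for every countably presented algebra
$A$, every non-empty constructible subset of $\Spc_0(A)$ contains a rational
point.
\end{definition}

\begin{lemma}\label{lem:closure}
There is a local algebra $T$ such that $\K_T$ is existentially closed.
\end{lemma}
\begin{proof}
Given a local algebra $T_0$, well-order the pairs $(A,\P)$, up to equivalence,
where $A$ is a countably presented $T_0$-algebra and $\P$ lies over the closed
point of $T_0$. By amalgamation and transfinite induction there is a local
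$T_0$-algebra $T_1$ which receives, for each pair, a $T_0$-algebra map
$A\to T_1$ sending the closed point to $\P$. Iterate this $\omega_1$ times,
taking colimits at limit ordinals. A countably presented algebra over the
result, together with a constructible set, is defined at a countable stage. If
the set meets the closed fiber, it acquires a rational point at the next stage.
\end{proof}

In this section and the next, $\K$ is existentially closed. Let $\Lambda$ be the
local ring $\End(\unit)$ and $\kappa$ its residue field. The rational points of
$\A^1$ give infinitely many elements of $\kappa$, since no monic polynomial
vanishes identically on $\A^1$.

For $V\in\K$, let $U=\Sym(DV)$ be the free algebra, graded by weight, and put
$\V(V):=\Spc_0(U)$. Its rational points form the $\Lambda$-module
$G=\Hom(\unit,V)$. The augmentation $U\to\unit$ defines a point $0\in\V(V)$. A
morphism $v:\unit\to V$ in $\K_A$ induces a map $v:\Spc_0(A)\to\V(V)$. By
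amalgamation, the set $\{v=0\}$ is the image of $\Spc_0(A\tens_U\unit)$, and the
morphism $v$ is null over $A\tens_U\unit$.

A \emph{conic set} is the support in $\V(V)$ of a non-zero compact graded
$U$-module. We write $M(\C)\subset G$ for the submodule spanned by the rational
points of a conic set $\C$.

\begin{lemma}\label{lem:conic}
Conic sets are closed under finite intersections, and the intersection of all of
them is $\{0\}$. For every conic set $\C$ there is a conic set $\C'$ such that
all elements of $M(\C')$ lie in $\C$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the category of compact graded $U$-modules. If
$0\neq y\in\mathcal G$, then $y\tens_U\unit\neq0$, as one sees in the lowest
weight. So conic sets contain $0$ and are closed under intersections. A point
$s$ lying in all of them maps to the prime $(0)$ of $\mathcal G$. This prime
also lifts to the graded $U$-algebra $\unit$. The image of $\mathcal G\to\K_U$
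generates, so we may amalgamate over $\mathcal G$. We find that $s$ lifts along
the augmentation, that is, $s=0$.

In $\V(V)\times\V(V)\times\V(\unit)$, with coordinates $(v,v',a)$, the
constructible set $\{v\in\C,\ v+av'\notin\C\}$ misses $\{v'=0\}$. By compactness
it misses $\{v'\in\C'\}$ for some conic set $\C'$, which is then as required.
\end{proof}

Fix a conic set $\C$. Call $\xi_1,\dots,\xi_r\in G$ \emph{independent} if
$\sum\la_j\xi_j$ lies in $\C$ only at points of $\A^r$ where all the $\la_j$
vanish.

\begin{lemma}\label{lem:independent}
\begin{enumerate}
\item Independent families have bounded length, and $G/M(\C)$ has finite length.
\item If $\xi_1,\dots,\xi_r$ are independent, then
\[ \Gamma=\{v+\textstyle\sum\la_j\xi_j\in\C\}\subset\V(V)\times\A^r \]
is the support in $\V(V)\times\A^r$ of a compact $U[\la]$-module $Y$ which is
compact over $U$.
\item If moreover $\eta\in G$ and $\xi_1,\dots,\xi_r,\eta$ are not independent,
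then $\Gamma$ has a rational point over $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\C$ be the support of $y$. Then $y$ is a summand of an $m$-fold extension
of modules $U\tens x$ with $x\in\K$. Let $y_\xi$ be its base change along
$\sum\la_j\xi_j$. If the family is independent, then by compactness the $\la_j$
are nilpotent on $y_\xi\tens b$ for some $0\neq b\in\K$. This module is
non-zero because $0\in\C$, so $r<m^2$ by Lemma~\ref{lem:ghost}.

We claim that an independent family stays independent when we adjoin any
$\eta\notin M(\C)+\sum\Lambda\xi_j$. It suffices to test rational points
$(\la,\mu)$. If $\sum\la_j\xi_j+\mu\eta$ lies in $\C$, then $\mu$ is not a unit.
The corresponding prime then lies in the support of
$\cone(\mu)=\unit[\la]$, so it comes from $\A^r$, and the $\la_j$ vanish there
too. This proves the claim. A strictly increasing chain of submodules above
$M(\C)$ therefore yields an independent family, which completes (1).

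Let $N$ be the base change of $y\tens b$ along $\mu v+\sum\la_j\xi_j$, where $v$
is the universal vector and has weight zero. Lemma~\ref{lem:finite} gives (2).
If the base change of $Y$ along $\eta$ were zero, then the same lemma would show
that $\xi_1,\dots,\xi_r,\eta$ are independent. So in (3) the fiber of $\Gamma$
over $\eta$ is non-empty by Proposition~\ref{prop:amalgam}(3), and it has a
rational point.
\end{proof}

\begin{proposition}\label{prop:origin}
The class of $0$ in $\V(V)$ is $\{0\}$.
\end{proposition}
\begin{proof}
Let $\C$ be a conic set and $M=M(\C)$. By Lemma~\ref{lem:conic} and existential
closedness, it suffices to find a saturated constructible piece $\D\ni0$ whose
rational points belong to $M$. Since $G/M$ has finite length, we may choose $\D$
so that the submodule $M'$ spanned by $M$ and the rational points of $\D$ is
minimal. Suppose that $M'\neq M$, and choose a $\Lambda$-linear surjection
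$\pi:M'\to\kappa$ which kills $M$.

Take a maximal independent family $\xi_1,\dots,\xi_r$ of rational points of
$\D$, and let $\Gamma$ and $Y$ be as in Lemma~\ref{lem:independent}. The support
of $Y$ over $U$ contains all rational points of $\D$, so it contains $\D$. Lift
$\pi(\xi_j)$ to $c_j\in\Lambda$ and put $\phi(\la)=-\sum c_j\la_j$. At a
rational point $(v,\la)$ of $\Gamma$ over $\D$ we have
$v+\sum\la_j\xi_j\in M$, so the residue of $\phi(\la)$ is $\pi(v)$.

Now view $Y\tens_UY$ as a compact $U[\la,\la']$-module. The element
$\phi(\la)-\phi(\la')$ vanishes at all rational points of its support over $\D$,
hence at all points. Localize $U$ so that $\D$ is closed. By compactness, both
$p$ and $\phi(\la)-\phi(\la')$ become nilpotent once $Y$ is tensored with a
suitable object whose support contains $\D$. A $p$-power of the endomorphism
$\phi$ is then balanced and defines a function on $\D$. By
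Proposition~\ref{prop:amalgam}(3) applied to $\cone(\phi)$, it vanishes at a
rational point $v$ exactly when $\pi(v)=0$. Its zero locus contradicts the
minimality of $M'$.
\end{proof}

\begin{proposition}\label{prop:affine}
Let $\cZ$ be a piece.
\begin{enumerate}
\item Every non-empty constructible subset $\D\subset\cZ\times\V(V)$ has
non-empty preimage under some map $\cZ\times\A^r\to\cZ\times\V(V)$ induced by an
algebra map $U\to\unit[\la]$.
\item If $\cZ$ is terminal, then every class of $\cZ\times\V(V)$ maps onto
$\cZ$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:conic} and compactness there is a conic set $\C$ such that, on
$\cZ\times\V(V)\times\V(V)$, the conditions $(z,v)\in\D$ and $v'\in\C$ imply
$(z,v-v')\in\D$. Choose a maximal independent family for $\C$. The image of
$\Gamma$ in $\V(V)$ is constructible and contains all rational points, so it is
everything. By amalgamation, a point $(z,v)$ of $\D$ lifts to a point
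$(z,v,\la)$ with $v+\sum\la_j\xi_j\in\C$. Then $(z,-\sum\la_j\xi_j)\in\D$, which
proves (1).

If $\D$ is also saturated, then its preimage contains a class, so $\D$ maps onto
$\cZ$ by Proposition~\ref{prop:line}. Now (2) follows by compactness.
\end{proof}

\section{Torsors}

Let $v:\unit\to V$ be a morphism in $\K_A$, and let $\cZ$ be a piece contained
in $\{v=0\}$. After localizing we assume that $\cZ$ is closed. The algebra
$A_1=A\tens_U\unit$ corepresents nullhomotopies of $v$. The preimage $\cZ_1$ of
$\cZ$ in $\Spc(A_1)$ maps onto $\cZ$. Two nullhomotopies differ by a map
$\unit\to\Si^{-1}V$, so the preimage of $\cZ$ in $\Spc(A_1\tens_AA_1)$ is
$\cZ_1\times\V(\Si^{-1}V)$. We write its two projections to $\cZ_1$ as
$(z,h)\mapsto z$ and $(z,h)\mapsto z+h$.

\begin{proposition}\label{prop:descent}
A function $g$ on $\cZ_1$ with $g(z+h)=g(z)$ comes from a function on $\cZ$.
\end{proposition}
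\begin{proof}
We may replace $g$ by a $p$-power. For $B\in\Phi_\cZ$ with small enough support,
$g$ is then multiplication by a balanced element
$\gamma\in\pi_0(B\tens_AA_1)$, and the two images of $\gamma$ in
$\pi_0(B\tens_AA_1\tens_AA_1)$ agree.

The $U$-module $\unit$ is a filtered colimit of compact modules $x$ equipped
with maps $U\xrightarrow{i}x\to\unit$. Thus $A_1=\colim x_A$, where
$x_A=A\tens_Ux$. For a suitable $x$, the element $\gamma$ lifts to
$\tilde\gamma\in\pi_0(B\tens_Ax_A)$, and $\tilde\gamma$ equals $\gamma\cdot i$
after base change to $A_1$. The map $i$ splits after base change along the
augmentation, say $\unit\tens_Ux=\unit\oplus x'$ with $x'\in\K$. Choose a Smith
datum $(\Pi,t)$ for $x'$, and form
\[ N=\Pi\bigl(\cone(\mu\tilde\gamma-\la i)\bigr) \]
in graded $B[\mu,\la]$-modules. This is a compact graded $A[\mu,\la]$-module.

Over $A_1$ the cone is the sum of the module induced from $x'$ and
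$c=\cone(\mu\gamma-\la)$. By Lemma~\ref{lem:smith}(1), $N\tens_AA_1$ has
$t\tens c$ as a summand, and $\mu\gamma-\la$ acts nilpotently on it. In
particular $\la$ is nilpotent on $N/\mu$ over $A_1$. By amalgamation, $\la$
vanishes on the part of $\supp(N/\mu)$ lying over $\cZ$. By compactness it is
nilpotent on $N/\mu$, once we tensor $N$ with a suitable object whose support
contains $\cZ$.

Lemma~\ref{lem:finite} now gives a compact $A$-module $Y$ with an endomorphism
$\la$. Its support contains $\cZ$, because $c/(\mu-1)=B\tens_AA_1$. Over $A_1$
the endomorphism $\la-\gamma$ is nilpotent. Since $\gamma$ is balanced,
$\la\tens Y-Y\tens\la$ is nilpotent over $A_1$. As before, it is nilpotent over
$A$ after shrinking the support of $Y$ around $\cZ$. So $\la$ defines a function
on $\cZ$, and this function pulls back to $g$.
\end{proof}

\begin{proposition}\label{prop:torsor}
If $\cZ$ is terminal, then every class of $\cZ_1$ maps onto $\cZ$.
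\end{proposition}
\begin{proof}
We first show that a non-zero function $g$ on $\cZ_1$ cannot vanish on the whole
fiber over a point $\cQ\in\cZ$. Suppose that it does. The group
$G=\Hom(\unit,\Si^{-1}V)$ acts on $A_1$ over $A$. Hence it acts on $\O(\cZ_1)$,
linearly over the perfect field $k=\O(\Spc_0(\unit))$. By compactness and
Lemma~\ref{lem:conic}, $g$ is fixed by $M(\C)$ for some conic set $\C$.

Choose a maximal independent family for $\C$. By
Lemma~\ref{lem:independent}(3), every translate of $g$ is the value of
$g(z-\sum\la_j\xi_j)$ at a rational point of $\A^r$. By
Proposition~\ref{prop:line}(1), the translates therefore span a
finite-dimensional $k$-vector space. The abelian group $G/M(\C)$ acts on this
space, and it is killed by a power of $p$ since it has finite length over
$\Lambda$. So there is a non-zero fixed vector $g'$. Like every translate of
$g$, it vanishes on the fiber over $\cQ$.

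Pull the function $g'(z+h)-g'(z)$ back to $\cZ_1\times\A^r$ along any map as in
Proposition~\ref{prop:affine}(1). A $p$-power of the result is a polynomial
whose value at every rational point is zero. As the rational points of $\A^1$
have infinitely many residues, this polynomial is zero. By
Proposition~\ref{prop:affine}(1) we get $g'(z+h)=g'(z)$. So $g'$ descends to a
non-zero function on $\cZ$ which vanishes at $\cQ$. This is a contradiction.

Now choose a minimal prime of the reduced ring $\O(\cZ_1)$, and let
$\cZ_2\subset\cZ_1$ be the piece on which no function outside this prime
vanishes. It is terminal by (F2). It maps onto $\cZ$ by what we have shown and
compactness. By amalgamation, any $\P_1\in\cZ_1$ is the image under $z+h$ of a
point of $\cZ_2\times\V(\Si^{-1}V)$. The class of that point maps into the class
of $\P_1$. It also maps onto $\cZ_2$ by Proposition~\ref{prop:affine}(2), hence
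onto $\cZ$.
\end{proof}

\section{Convergence}

\begin{theorem}\label{thm:closed}
Let $\K$ be existentially closed and let $A$ be any algebra.
\begin{enumerate}
\item Every terminal piece of $\Spc_0(A)$ is a single point.
\item For closed subsets $\cW\subsetneq\cZ$ of $\Spc_0(A)$, some non-zero
function on $\cZ$ vanishes on $\cW$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E\in\K_A$ be an $m$-fold extension of objects coming from $\K$. Given
$o:\unit\to E$, let $A_o$ be the $A$-algebra corepresenting nullhomotopies of
$o$. We claim that a terminal piece $\cZ$ which meets the image of $\Spc(A_o)$
is contained in it. We argue by induction on $m$, for all $A$ at once. The case
$E=0$ is clear.

Choose an exact triangle $E'\to E\to A\tens V$ in which $E'$ is an $(m-1)$-fold
extension, and let $v$ be the image of $o$. The piece $\cZ$ meets $\{v=0\}$, so
it is contained in $\{v=0\}$ by Proposition~\ref{prop:origin}. Over $A_1$, the
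universal nullhomotopy of $v$ lifts $o$ to a map $o':\unit\to E'$, and
$A_o=(A_1)_{o'}$. Some class of $\cZ_1$ meets the image of $\Spc(A_o)$. It is
contained in this image by induction, and it maps onto $\cZ$ by
Proposition~\ref{prop:torsor}. This proves the claim.

For any $y\in\K_A$, the object $E=(y\tens Dy)\oplus\Si(y\tens Dy)$ lies in the
dense triangulated subcategory generated by $\K$. Let $o$ be the coevaluation
into the first summand. The image of $\Spc(A_o)$ is the complement of
$\supp(y)$. So no support separates two points of $\cZ$, and (1) follows.

For (2), choose $a$ with $\cW\subset\supp(a)$ and $\cZ\not\subset\supp(a)$. Let
$\cZ'$ be the closure of $\cZ\setminus\supp(a)$, and let $\mathfrak q$ be a
minimal prime of $\O(\cZ')$. The piece on which no function outside
$\mathfrak q$ vanishes is terminal, so it is a single point $\P$. This piece is
closed under generization in $\cZ'$. Every point of $\cZ'$ is a specialization
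of a point of the quasi-compact open set $\cZ\setminus\supp(a)$, so
$\P\notin\supp(a)$. By compactness, some $f\notin\mathfrak q$ vanishes on
$\cZ'\cap\supp(a)$.

Passing to a power, represent $f$ on an object $X$ with $\supp(X)\supset\cZ'$
and $f\tens a=0$. Then $f\oplus0$ is a balanced endomorphism of $X\oplus a$,
whose support contains $\cZ$. It vanishes on $\cW$ but not at $\P$.
\end{proof}

We now drop the assumption that $\K$ is existentially closed.

\begin{theorem}\label{thm:main}
Let $\K$ be a local Schur-finite category in which $p$ is not invertible, and
let $\K\to\L$ be a functor whose image generates $\L$ as a thick subcategory.
Let $\cW\subsetneq\cZ$ be closed subsets of the fiber of $\Spc(\L)\to\Spc(\K)$
over the closed point. Then there are $V\in\K$ and $\gamma\in\R_\cZ(V)$ such
that $\gamma$ vanishes at every point of $\cW$ but not at every point of $\cZ$.
\end{theorem}
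\begin{proof}
Write $\L=\K_A$. We may assume that $\cW=\cZ\cap\supp(a)$. Choose $T$ as in
Lemma~\ref{lem:closure}. Let $\cW_T$ and $\cZ_T$ consist of the primes of
$A\tens T$ lying over the closed point of $T$ and over $\cW$ and $\cZ$,
respectively. By amalgamation $\cW_T\neq\cZ_T$. Theorem~\ref{thm:closed},
applied over $\K_T$, gives a non-zero function on $\cZ_T$ which vanishes on
$\cW_T$. By compactness and Lemma~\ref{lem:transfer}, a power of it is
represented by a balanced endomorphism $f$ of $B\tens b$ with $f\tens a=0$, for
some $B\in\Phi_\cZ$ and $0\neq b\in\K_T$.

Regard $E=b\tens_TDb$ as a ring in $\Ind(\K)$, and $f$ as an element of
$\pi_0(B\tens_ADB\tens E)$. Multiply together the two copies of $E$ in the
equation saying that $f$ is balanced. The result says that $f:B\to B\tens E$
satisfies $f\tens B=B\tens f$. So $f$ is multiplication by a balanced element
$\unit\to B\tens E$ which is killed by $a$. Write $E$ as a filtered colimit of
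objects $V\in\K$. For a suitable $V$, this element lifts to a balanced
$\gamma:\unit\to B\tens V$ with $\gamma\tens a=0$.

Thus $\gamma$ vanishes on $\cW$. Since $f^k$ is obtained from $\gamma^{\tens k}$
by multiplying in $B$ and $E$, the function $f$ vanishes above every point at
which $\gamma$ does. So $\gamma$ does not vanish on all of $\cZ$.
\end{proof}

\begin{corollary}\label{cor:iteration}
In the same situation, let $\cZ_0$ be the whole fiber and let $\cW\subset\cZ_0$
be closed. Define
\[ \cZ_{n+1}:=\rho_{\cZ_n}^{-1}\bigl(\overline{\rho_{\cZ_n}(\cW)}\bigr). \]
Then $\bigcap_n\cZ_n=\cW$. If $\cZ_0\setminus\cW$ is quasi-compact, then
$\cZ_n=\cW$ for some $n$.
\end{corollary}
\begin{proof}
The set $\cZ_{n+1}$ is the common zero locus of the elements of $\R_{\cZ_n}$
which vanish on $\cW$, and it is closed by Theorem~\ref{thm:construction}. Put
$\cZ=\bigcap\cZ_n$. By compactness, any element of $\R_\cZ$ is defined on some
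$\cZ_n$. If it vanishes on $\cW$, then it vanishes on $\cZ_{n+1}\supset\cZ$.
Hence $\cZ=\cW$ by Theorem~\ref{thm:main}. The last assertion follows by
compactness.
\end{proof}

\section{Examples}

\begin{example}
Let $\K$ be the bounded derived category of finite-dimensional vector spaces
over a field of characteristic $p$, graded by an abelian group. Its spectrum is
a point, and every object is a sum of invertible objects. Passing to a component
of $\gamma$, we may take $V$ to be invertible in Theorem~\ref{thm:main}. So
higher comparison maps twisted by invertible objects determine the whole
spectrum of any graded $\mathbb E_\infty$-algebra over the field.
\end{example}

\begin{example}\label{ex:verlinde}
Let $\K=D^b(\Ver_p)$. Again the spectrum is a point, and we may take $V$ to be a
suspension of a simple object $S$. If $S$ is not invertible, then its $(p-1)$-st
symmetric and exterior powers are zero \cite{EOV17}. As $\gamma^{p-1}$ is
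invariant under $S_{p-1}$, it would be zero. So $S$ is invertible, and then
$S^{\tens2}=\unit$. Thus $\gamma^2$ is an ordinary graded balanced
endomorphism. For every algebra over $\Ver_p$, the iteration proposed in
\cite{San13} therefore reaches every closed subset without any coefficients.
\end{example}

\begin{example}\label{ex:zero}
Theorem~\ref{thm:main} is false for $\K=D^b(\Q)$. Here the coefficients are sums
of suspensions of the unit, so it suffices to consider graded balanced
endomorphisms. Let $A$ be the free graded-commutative $\Q$-algebra on cocycles
$x_1,x_2,x_3$ of degree $1$ and an element $z$ of degree $2$, with
$dz=x_1x_2x_3$. Let $\P$ and $\cQ$ be the kernels of base change to
$F=\Q[z^{\pm1}]$ and to $\Q$. Both maps factor through $\Q[z]$, so
$\cQ\in\overline{\{\P\}}$. Adjoining $w$ with $dw=x_1x_2$ gives an algebra which
is compact over $A$ and contains the cocycle $z-wx_3$. The cone of this cocycle
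lies in $\P$ but not in $\cQ$. Hence
$\overline{\{\cQ\}}\subsetneq\overline{\{\P\}}$.

Let $f$ be a graded balanced endomorphism of $X\notin\P$ which does not vanish
at $\P$. We show that it does not vanish at $\cQ$. After replacing $X$ by
$X\oplus\Si X$, its base change to $A[z^{-1}]$ has a minimal model. This is a
non-zero finite free module with differential $d+\alpha_1+\alpha_2+\alpha_3$,
where the subscript of a matrix records its degree in the $x_i$. Write
$f=f_0+f_1+f_2+f_3$ in the same way. Since $f$ is balanced, $f_0$ is a scalar
$cz^N$ with $c\neq0$, and
\[ f_1\tens1-1\tens f_1=[\alpha_1\tens1+1\tens\alpha_1,\,h] \]
for some matrix $h$ over $F$.

Let $\tau$ be the ordinary trace, without signs, divided by the rank. It kills
matrices over $F$ which reverse parity, such as the coefficients of the $x_i$ in
$f_1$. It also kills commutators with matrices which preserve parity, such as
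the coefficients in $\alpha_1$. Applying $1\tens\tau$ gives
$f_1=[\alpha_1,(1\tens\tau)h]$. So after changing $f$ by a homotopy we have
$f_1=0$. The part of degree three of the equation saying that $f$ is a chain map
now reads
\[ cNz^{N-1}x_1x_2x_3+[\alpha_1,f_2]=0. \]
Applying $\tau$ gives $N=0$. Then $f-c$ vanishes at $\P$, hence at $\cQ$, and so
$f$ does not vanish at $\cQ$.
\end{example}

\begin{thebibliography}{BHLM26}

\bibitem[ABIM10]{ABIM10} L.~Avramov, R.-O.~Buchweitz, S.~Iyengar and C.~Miller,
\emph{Homology of perfect complexes}, Adv. Math. 223 (2010).

\bibitem[Bal05]{Bal05} P.~Balmer, \emph{The spectrum of prime ideals in tensor
triangulated categories}, J. Reine Angew. Math. 588 (2005).

\bibitem[Bal10]{Bal10} P.~Balmer, \emph{Spectra, spectra, spectra---tensor
triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom.
Topol. 10 (2010).

\bibitem[Bal20]{Bal20} P.~Balmer, \emph{Homological support of big objects in
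tensor-triangulated categories}, J. \'Ec. polytech. Math. 7 (2020).

\bibitem[BHR26]{BHR26} T.~Barthel, L.~Hyslop and M.~Ramzi, \emph{Geometric
points in tensor triangular geometry}, arXiv:2603.25664.

\bibitem[Bur22]{Bur22} R.~Burklund, \emph{Multiplicative structures on Moore
spectra}, arXiv:2203.14787.

\bibitem[BHLM26]{BHLM26} R.~Burklund, M.~Hausmann, I.~Levy and L.~Meier,
\emph{Periodicity in $G$-spectra}, arXiv:2612.04707.

\bibitem[BSY22]{BSY22} R.~Burklund, T.~Schlank and A.~Yuan, \emph{The chromatic
Nullstellensatz}, arXiv:2207.09929.

\bibitem[DS14]{DS14} I.~Dell'Ambrogio and G.~Stevenson, \emph{Even more spectra:
tensor triangular comparison maps via graded commutative 2-rings}, Appl. Categ.
Structures 22 (2014).

\bibitem[EOV17]{EOV17} P.~Etingof, V.~Ostrik and S.~Venkatesh,
\emph{Computations in symmetric fusion categories in characteristic $p$}, Int.
Math. Res. Not. (2017).

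\bibitem[HS98]{HS98} M.~Hopkins and J.~Smith, \emph{Nilpotence and stable
homotopy theory II}, Ann. of Math. 148 (1998).

\bibitem[Hys26]{Hys26} L.~Hyslop, \emph{A nilpotence theorem for rational rigid
2-rings of moderate growth}, arXiv:2605.24637.

\bibitem[ISF26]{ISF26} \emph{Integral Schur-finiteness and the Nerves-of-Steel
Conjecture}, preprint, arXiv:2612.47015.

\bibitem[Lat72]{Lat72} V.~N.~Latyshev, \emph{On Regev's theorem on identities in
a tensor product of PI-algebras}, Uspekhi Mat. Nauk 27 (1972).

\bibitem[Mat15]{Mat15} A.~Mathew, \emph{A thick subcategory theorem for modules
over certain ring spectra}, Geom. Topol. 19 (2015).

\bibitem[San13]{San13} B.~Sanders, \emph{Higher comparison maps for the spectrum
of a tensor triangulated category}, Adv. Math. 247 (2013); arXiv:1302.4521.

\end{thebibliography}
\end{document}
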